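\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{Words and tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Satoh's Tube map is shown to be non-injective on long welded knots, welded string links, and welded arcs. We give a long welded knot with 6 crossings which is non-trivial although its tube in the 4-ball is unknotted. It is detected by the Arf invariant of a surface formed by colorings of its Gauss word.
\end{abstract}
\maketitle

\section{Introduction}

T. Yajima \cite{ya} found a way to inflate a knot diagram into a ribbon torus in 4-space. S. Satoh \cite{sa} extended this construction to virtual diagrams and showed that the resulting surface, the \emph{tube}, is unchanged under the welded moves of \cite{frr}. The tube of a welded string link is a system of annuli in the 4-ball, and the tube of a welded arc is a 2-sphere.

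Does the tube determine the welded string link? This question goes back to \cite{sa}; see \cite{bd}, \cite{au}, \cite{amy} for discussions. The answer is positive for welded braids \cite{bh}, and it is positive for string links considered up to link-homotopy \cite{abmw}. Distinct closed welded knots may have the same tube \cite{wi}, \cite{ik}, but these examples come from a global reversal which is not available for string links. The closest earlier work is due to B. Audoux, J.-B. Meilhan, and A. Yasuhara \cite{amy}. They found local moves, called $\Upsilon$ moves, which preserve the tube, and conjectured that these moves obstruct injectivity.

We prove that the answer is negative for any number of components and confirm this conjecture for string links. The example is a non-trivial long welded knot with 6 crossings whose tube is the standard annulus (Theorem \ref{main}). Its group is infinite cyclic, so that the group and the peripheral system do not detect the long welded unknot. The same diagram gives a non-trivial welded arc whose tube is the unknotted 2-sphere.

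Such an example cannot be detected by invariants of surfaces. We use instead Gauss words, with the conventions and moves of V. Turaev \cite{tu}. A word records which of the two entries of a crossing comes first. This divides the crossings into two classes, the same as in Turaev's passage from links to quasi-links. We color the word by points of $S^2$ and let the crossings of the two classes act by rotations through two independent angles. As the angles run over a triangle, the colorings sweep out, after a perturbation, a spin surface. For knots with infinite cyclic group, the Arf invariant of this surface is preserved by the welded moves. In our example it is computed by the essential map $S^4\to S^3$.

Several ingredients come from elsewhere. The notation for words in Sect.\ \ref{marked} is a variant of the one in \cite{amy}. Two operations for the two classes of crossings appear in the long quandles of Manturov \cite{ma}, and they resemble the operations depending on the letter in the keis of \cite{tu}. Knot invariants counting spherical colorings were introduced by Lin \cite{li}. The invariant of Sect.\ \ref{fixed} is a form of Dold's fixed point index for families \cite{do}. The construction was suggested by the use of compact Lie groups in Rothaus' work on Whitehead torsion \cite{ro} and by the $\ZZ/2$-valued part of the second obstruction of Hatcher and Wagoner \cite{hw}. No results of the last two works are needed.

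The paper is organized in five further sections. Sect.\ 2 deals with words and introduces the example. In Sect.\ 3 we define the Arf invariant of a family of maps, and in Sect.\ 4 we apply it to words. In Sect.\ 5 we compute it for the example. Tubes are discussed in Sect.\ 6.

Conventions. Manifolds and maps are smooth, possibly with corners. Rotations act on the right. Isotopies of surfaces in the 4-ball keep the boundary fixed.

\section{Nanowords and marked words}

\subsection{Long welded knots}\label{welded}
A \emph{nanoword} over $\alpha_*=\{a_+,a_-,b_+,b_-\}$ is a word in which every letter $A$ occurs twice and carries a label $|A|\in\alpha_*$. One thinks of $A$ as a crossing. The subscript of $|A|$ is the sign of $A$. One of the two entries of $A$ is the \emph{over-entry} and the other is the \emph{under-entry}; the over-entry comes first if and only if $|A|\in\{a_+,b_-\}$.

By \cite[Sect.\ 4.2]{tu}, long virtual knots are nanowords over $\alpha_*$ considered up to renaming of letters and the transformations induced by the Reidemeister moves. Among the third moves it suffices to use the braid move $\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$, the three branches being traversed in an arbitrary order. A \emph{long welded knot} is a class of nanowords under these moves and one more move, which permutes two adjacent over-entries. The empty word represents the \emph{trivial} knot. \emph{Welded string links} are defined in the same way from sequences of words. \emph{Welded arcs} are long welded knots considered up to deletion of a crossing whose under-entry begins or ends the word.

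\subsection{Marked words}\label{marked}
Let $Y$ be a finite set. A \emph{marked word} on $Y$ is a finite sequence of \emph{marks} $[y]$ and \emph{letters} $y,y^{-1}$, where $y\in Y$, in which every mark $[y]$ occurs exactly once. There are no restrictions on the letters. We do not distinguish between marked words differing by a renaming of $Y$.

A nanoword becomes a marked word if we replace the over-entry of each crossing $A$ by $[A]$ and its under-entry by $A^{\varepsilon}$, where $\varepsilon=\pm1$ is the sign of $A$. Consider the following moves on marked words.

(1) Delete a subword $y^\varepsilon y^{-\varepsilon}$.

(2) Delete a mark $[y]$ such that the letters $y^{\pm1}$ do not occur.

(3) Given a subword $[y]\,U\,[y']$, where $U$ is empty or is a single letter, replace one letter $(y')^{\eta}$ lying outside this subword by $U^{-1}y^\eta U$.

(4) Delete a letter $y^{\pm1}$ adjacent to the mark $[y]$.

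Marked words related by these moves and their inverses are \emph{equivalent}. For arcs we shall also need the following move.

(5) Delete a letter which begins or ends the marked word.

\begin{lemma}\label{moves}
Nanowords representing the same long welded knot give equivalent marked words. Nanowords representing the same welded arc give marked words related by the moves \textup{(1)--(5)} and their inverses.
\end{lemma}

\begin{proof}
Two adjacent marks $[y][y']$ can be \emph{fused}: we replace all letters $(y')^{\pm1}$ by $y^{\pm1}$ using (3) and delete $[y']$ using (2). The subwords $[y][y']$ and $[y'][y]$ give the same result up to renaming. This accounts for the permutation of over-entries.

A first Reidemeister move is (4) followed by (2). A second Reidemeister move is a fusion followed by (1) and (2). The braid move changes three subwords as follows:
$$[A][B],\quad A\,[C],\quad BC\qquad\longmapsto\qquad [B][A],\quad [C]\,A,\quad CB.$$
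Fuse $[A]$ and $[B]$ on both sides. It remains to transform the subwords $A[C]$, $AC$ into $[C]A$, $CA$. Insert a new mark to get $[C']A[C]$. By (3) and (1), we can replace $AC$ with $AA^{-1}C'A$ and then with $C'A$. Now delete $[C]$ and rename $C'$.

Finally, the additional move on arcs is (5) followed by (2).
\end{proof}

\subsection{Groups}\label{groups}
For a marked word $w$ on $Y$ and $y\in Y$, let $V_y$ be the product of the letters of $w$ preceding $[y]$. The \emph{group} of $w$ has generators $m$ and $y\in Y$ and relations
$$y=V_y^{-1}mV_y\qquad (y\in Y).$$
For a nanoword, this is the usual knot group, $m$ being the meridian of the initial arc.

The moves (1)--(5) preserve the group up to isomorphism. For (1) and (2) this is clear. For (3), note that the relation $y'=U^{-1}yU$ holds both before and after the move. In (4) one omits a conjugation of $y$ by itself. In (5) one either changes nothing or replaces $m$ by its conjugate by another generator or its inverse.

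We call $w$ \emph{abelian} if its group is infinite cyclic. Since all generators are conjugate, this means that $y=m$ for all $y\in Y$.

\subsection{Example}\label{example}
Let $K$ be the long welded knot represented by the nanoword
$$CDABCAFDEFBE,\qquad |A|=|B|=b_+,\quad |C|=|F|=b_-,\quad |D|=a_+,\quad |E|=a_-.$$
Its marked word is $[C][D]\,ABC^{-1}\,[A][F]\,DE^{-1}F^{-1}\,[B][E]$. Three fusions turn it into
\begin{equation}\label{kappa}
\kappa=[x]\;z\,y\,x^{-1}\;[z]\;x\,y^{-1}z^{-1}\;[y].
\end{equation}
Here $V_x$ and $V_y$ are freely trivial, so that $x=y=m$ in the group. The remaining relation becomes $z=z^{-1}mz$, whence $z=m$. Thus $\kappa$ is abelian.

\section{Fixed points and spin surfaces}\label{fixed}

\subsection{The Arf invariant}\label{arf}
We recall some classical facts, see \cite{kt}, \cite{po}.

A spin structure on a compact oriented surface $S$ determines a quadratic refinement of the intersection form on $H_1(S;\ZZ/2)$. If $\partial S$ is empty or connected, then the intersection form is non-degenerate and the refinement has an Arf invariant $\Arf(S)\in\ZZ/2$. The surface $S$ may be disconnected. The Arf invariant is additive for orthogonal sums, is unchanged under reversal of orientation, and vanishes on the boundary of a compact spin 3-manifold.

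The groups $\pi_4(S^3)$ and $\pi_4(S^2)$ have order 2, and composition with the Hopf map is an isomorphism between them. A map $S^4\to S^2$ is essential if and only if the framed preimage of a regular value has Arf invariant 1. A round circle in $\RR^2\times 0\subset\RR^4$ has a \emph{standard} normal framing, formed by the radial vector and two constant vectors. This framed circle represents $0\in\pi_4(S^3)$. Twisting the framing by the generator of $\pi_1(SO(3))$ gives the non-zero element.

\subsection{Admissible maps}\label{admissible}
Fix a point $p\in S^2$ and the triangle
$$\Delta=\{(s,t)\in\RR^2\;:\;0\le t\le s\le 2\pi\}.$$
For a finite set $Y$, put $M=(S^2)^Y$ and $o=(p,\dots,p)\in M$. A map $F:\Delta\times M\to M$ is \emph{admissible} if for every $\sigma\in\partial\Delta$ the map $F(\sigma,\cdot)$ has $o$ as its only fixed point and this fixed point is non-degenerate. The latter means that $1$ is not an eigenvalue of the differential of $F(\sigma,\cdot)$ at $o$. A homotopy through admissible maps is said to be admissible.

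For an admissible map $F$, set
$$S(F)=\{(\sigma,v)\in\Delta\times M\;:\;F(\sigma,v)=v\}.$$
Over $S(F)$ we have the homomorphism of vector bundles
$$L_F:T\Delta\oplus TM\to TM,\qquad L_F(\dot\sigma,\dot v)=\dot v-dF(\dot\sigma,\dot v).$$
We call $F$ \emph{regular} if $L_F$ is onto at all points of $S(F)$. Over $\partial\Delta$ this holds by non-degeneracy.

Any admissible map can be made regular by the following \emph{perturbation}. Take a function $\chi$ vanishing on $\partial\Delta$ and positive on $\Int\Delta$, and compose $F(\sigma,\cdot)$ with $\exp(\chi(\sigma)\xi)\in SO(3)^Y$, where $\xi\in\mathfrak{so}(3)^Y$. Since $SO(3)^Y$ is transitive on $M$, Sard's theorem shows that almost every small $\xi$ gives a regular map.

If $F$ is regular, then $S=S(F)$ is a compact surface whose boundary is the single circle $\partial\Delta\times\{o\}$. There is an exact sequence of vector bundles over $S$,
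\begin{equation}\label{exact}
0\to TS\to T\Delta\oplus TM\xrightarrow{\;L_F\;}TM\to0.
\end{equation}
The oriented manifolds $\Delta$ and $M$ have unique spin structures. Hence \eqref{exact} provides $S$ with an orientation and a spin structure.

\begin{lemma}\label{homotopy}
If regular admissible maps $F_0,F_1$ are admissibly homotopic, then $\Arf(S(F_0))=\Arf(S(F_1))$.
\end{lemma}

\begin{proof}
Perturb the homotopy as above, using a function which vanishes exactly on $\partial([0,1]\times\Delta)$. Its fixed points then form a compact 3-manifold $N\subset[0,1]\times\Delta\times M$. The analogue of \eqref{exact} makes $N$ a spin manifold. Its boundary consists of the spin surfaces $S(F_0)$, $S(F_1)$, one of them with reversed orientation, and the annulus $[0,1]\times\partial\Delta\times\{o\}$ joining their boundary circles. The quadratic form of $\partial N$ is therefore the orthogonal sum of those of $S(F_0)$ and $S(F_1)$. The claim follows from $\Arf(\partial N)=0$.
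\end{proof}

For any admissible map $F$ we can now set $\Arf(F)=\Arf(S(F'))$, where $F'$ is a regular map admissibly homotopic to $F$. If $Y=\emptyset$, then $S(F)=\Delta$ and $\Arf(F)=0$.

\subsection{Elimination of a variable}
The next lemma allows us to remove a coordinate which is expressed through the other coordinates.

\begin{lemma}\label{elimination}
Let $F:\Delta\times M\times S^2\to M\times S^2$ be an admissible map of the form
$$F(\sigma,v,u)=\bigl(E(\sigma,v,u),f(\sigma,v)\bigr).$$
Then the map $G(\sigma,v)=E(\sigma,v,f(\sigma,v))$ is admissible and $\Arf(G)=\Arf(F)$.
\end{lemma}

\begin{proof}
The formula $(\sigma,v)\mapsto(\sigma,v,f(\sigma,v))$ identifies $S(G)$ with $S(F)$. In the source of $L_F$, replace the coordinate $\dot u$ by $e=\dot u-df(\dot\sigma,\dot v)$. Then
$$L_F(\dot\sigma,\dot v,e)=\bigl(L_G(\dot\sigma,\dot v)-\partial_uE(e),\;e\bigr).$$
In the target, apply the automorphism $(b,e)\mapsto(b+\partial_uE(e),e)$. This turns $L_F$ into $L_G\oplus\id$, where $\id$ is the identity of $f^*TS^2$. Taking $\dot\sigma=0$, we see that $G$ is admissible. We also see that $F$ is regular if and only if $G$ is. A perturbation of $G$ by rotations is induced by the same perturbation of $E$, so we may assume that both maps are regular.

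The two bundle automorphisms used above are block triangular with identity diagonal blocks. They are thus homotopic to the identity and preserve the orientations and spin structures. The summand $f^*TS^2$ has the same spin structure in the source and in the target. Hence $S(F)$ and $S(G)$ are isomorphic spin surfaces.
\end{proof}

\subsection{Maps of the 4-sphere}\label{foursphere}
Let $Q=(\partial\Delta\times S^2)\cup(\Delta\times\{p\})$. The quotient $(\Delta\times S^2)/Q$ is the one-point compactification of $\Int\Delta\times(S^2-\{p\})$, and we identify it with $S^4$.

\begin{lemma}\label{pontryagin}
A map $H:\Delta\times S^2\to S^2$ with $H(Q)=\{p\}$ is admissible. We have $\Arf(H)=1$ if and only if the induced map $S^4\to S^2$ is essential.
\end{lemma}

\begin{proof}
For $\sigma\in\partial\Delta$ the map $H(\sigma,\cdot)$ is constant. Therefore $H$ is admissible, and so is any homotopy of $H$ relative to $Q$.

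Identify $S^2-\{p\}$ with $\RR^2$ and let $B\subset\RR^2$ be the closed unit disc. After a homotopy relative to $Q$, the open set $O=H^{-1}(\RR^2)$ lies in $\Int\Delta\times\Int B$. Then $S(H)$ is the disjoint union of the disc $\Delta\times\{p\}$ and the zero set of $h_1$, where
$$h_\lambda:O\to\RR^2,\qquad h_\lambda(\sigma,z)=\lambda z-H(\sigma,z),\qquad 0\le\lambda\le1.$$
The zeros of all $h_\lambda$ lie in the compact set $H^{-1}(B)\subset O$. By a small change of $H$ near this set we make $0$ a regular value of $h_0$ and $h_1$.

The bundle $TS^2$ is trivial over $\RR^2$, so the spin structure \eqref{exact} on $h_1^{-1}(0)$ comes from the normal framing given by $dh_1$. A generic perturbation of the homotopy $h_\lambda$ yields a framed cobordism between $h_1^{-1}(0)$ and $h_0^{-1}(0)=H^{-1}(0)$. The framings of the latter surface given by $dh_0$ and $dH$ differ by a constant rotation through $\pi$. Thus $\Arf(H)$ is the Arf invariant of the framed surface $H^{-1}(0)$, and the claim follows from Sect.\ \ref{arf}.
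\end{proof}

\section{An invariant of abelian words}

\subsection{Colorings}\label{colorings}
We regard $S^2$ as the sphere of imaginary unit quaternions and take $p=i$. The group $S^3\subset\HH$ of unit quaternions acts on $S^2$ by $v\cdot g=g^{-1}vg$. For $u\in S^2$ and $\theta\in\RR$, set
$$R_u(\theta)=\cos(\theta/2)+u\sin(\theta/2)\in S^3.$$
For a suitable orientation of $S^2$, this element acts as the rotation about $u$ through the angle $\theta$. We have
\begin{equation}\label{conj}
R_{u\cdot g}(\theta)=g^{-1}R_u(\theta)\,g.
\end{equation}

A \emph{weighted word} is a marked word in which every letter is provided with a real number, its \emph{angle}. Let $w$ be a weighted word on $Y$ and let $v=(v_y)_{y\in Y}\in(S^2)^Y$. Place a \emph{running point} at $p$ and read $w$ from left to right. At a letter $y^{\pm1}$ with angle $\theta$, rotate the running point about $v_y$ through $\theta$. Let $F_y(v)$ be the position of the running point at the mark $[y]$. This defines a self-map $F=(F_y)_{y\in Y}$ of $(S^2)^Y$. Its fixed points are the \emph{spherical colorings} of $w$. One of them is the constant coloring $o$.

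Replacing $S^2$ by the Euclidean plane $T_pS^2$ and $p$ by $0$, we obtain \emph{planar colorings}. The differential at $(p,p)$ of the map $(v,u)\mapsto v\cdot R_u(\theta)$ sends $(\dot v,\dot u)$ to the image of $\dot v$ under the planar rotation about $\dot u$ through $\theta$. Indeed, this is clear for $\dot u=0$ and for $\dot u=\dot v$. Hence the planar colorings are precisely the fixed vectors of the differential of $F$ at $o$.

We call $w$ \emph{rigid} if its only spherical coloring is $o$ and its only planar coloring is $0$. Thus $w$ is rigid if and only if $o$ is the only fixed point of $F$ and is non-degenerate.

A letter $y^{\pm1}$ in a marked word is a \emph{left letter} if the mark $[y]$ stands to the left of it, and a \emph{right letter} otherwise. In a nanoword, the left letters come from the crossings labeled $a_+,b_-$.

\begin{lemma}\label{rigid}
A weighted word is rigid in each of the following cases:

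\textup{(i)} the angles of all right letters lie in $2\pi\ZZ$;

\textup{(ii)} the angles of all left letters lie in $2\pi\ZZ$;

\textup{(iii)} the word is abelian and there is $\theta\in\RR$ such that every letter $y^\varepsilon$ has angle $\varepsilon\theta$.
\end{lemma}

\begin{proof}
Consider a spherical coloring $v$. The argument for planar colorings is the same.

(i) Read the word from left to right. As long as the running point stays at $p$, all marks met are colored by $p$. The next letter either acts trivially or rotates about the color of one of these marks. So the running point never leaves $p$.

(ii) Let $q$ be the final position of the running point. Reading the word from right to left, we see in the same way that the running point is always $q$. Hence $q=p$ and $v=o$.

(iii) By \eqref{conj}, the rotations about $p$ and $v_y$ through $\theta$ satisfy the defining relations between $m$ and $y$ from Sect.\ \ref{groups}. Since the word is abelian, all these rotations are equal. They therefore fix $p$, and the running point does not move.
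\end{proof}

\subsection{The invariant $\Phi$}\label{phi}
Let $w$ be an abelian marked word on $Y$. For $(s,t)\in\Delta$, give every left letter $y^\varepsilon$ the angle $\varepsilon s$ and every right letter $y^\varepsilon$ the angle $\varepsilon t$. We call these angles \emph{standard}. The construction of Sect.\ \ref{colorings} yields a map
$$F^w:\Delta\times(S^2)^Y\to(S^2)^Y.$$
On the sides $t=0$, $s=2\pi$, and $s=t$ of $\Delta$ we are in the cases (i), (ii), and (iii) of Lemma \ref{rigid}, respectively. Hence $F^w$ is admissible. Set
$$\Phi(w)=\Arf(F^w)\in\ZZ/2.$$
For the empty word, $\Phi=0$.

\begin{theor}\label{invariance}
The moves \textup{(1)--(5)} on abelian marked words preserve $\Phi$. Consequently, $\Phi$ is an invariant of long welded knots and of welded arcs with infinite cyclic group.
\end{theor}

\begin{proof}
We shall deform the angles of the letters, viewed as functions on $\Delta$. If the word stays rigid over $\partial\Delta$, then such a deformation gives an admissible homotopy and preserves the Arf invariant. Letters whose angle is identically zero may be inserted or deleted without changing the map.

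Move (1). The two deleted letters have opposite angles, so $F^w$ does not change.

Move (2). No coordinate of $F^w$ depends on $v_y$, and Lemma \ref{elimination} applies.

Move (4). In any coloring, spherical or planar, the running point at $[y]$ is $v_y$. It is fixed by all rotations about $v_y$. Hence the colorings do not depend on the angle of a letter $y^{\pm1}$ adjacent to $[y]$. We deform this angle linearly to zero.

Move (5). A letter ending the word does not affect $F^w$. Suppose that $w=y^\varepsilon w'$. We deform the angle of the first letter linearly to zero and check rigidity over $\partial\Delta$. In a spherical coloring, let $q$ be the position of the running point after the first letter. The coloring is then a coloring of $w'$ with initial point $q$ instead of $p$. Since $w'$ is rigid and $S^2$ is homogeneous, all marks are colored by $q$. So the first letter rotates about $q$ and carries $p$ to $q$. This gives $q=p$. The planar case is the same.

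Move (3). Let $\theta$ be the standard angle of the letter $(y')^\eta$ to be replaced. This letter lies outside the subword $[y]U[y']$, so both marks are on the same side of it. Hence $\theta$ is also the standard angle of the new letter $y^\eta$. If $U$ is a letter, let $\vartheta$ be its standard angle in the subword $[y]U[y']$. We proceed in two steps.

First, for $0\le\lambda\le1$, replace $(y')^\eta$ by
$$(y')^\eta\;U^{-1}\;y^\eta\;U\qquad\text{with angles}\qquad(1-\lambda)\theta,\;\;-\vartheta,\;\;\lambda\theta,\;\;\vartheta,$$
omitting $U^{\pm1}$ if $U$ is empty. The subword $[y]U[y']$ is untouched. So in every coloring the rotation defined by $U$ carries $v_y$ to $v_{y'}$. By \eqref{conj} and its planar analogue, the displayed letters then compose to the rotation about $v_{y'}$ through $\theta$. Hence the colorings do not depend on $\lambda$, and the homotopy is admissible. At $\lambda=0$ we have $F^w$. At $\lambda=1$ we have the word produced by the move, and all its angles are standard except possibly those of the two new letters $U^{\pm1}$. If $U$ is empty or these angles are standard, we are done.

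Otherwise $U=c^\varepsilon$ for some $c\in Y$, and the mark $[c]$ lies between the original letter $U$ and the new subword $U^{-1}y^\eta U$. Then $[c]$ and $[y]$ are on the same side of the new subword. In other words, the three new letters are all left or all right. Let $\vartheta'$ be the standard angle of the new letter $U$, so that $\{\vartheta,\vartheta'\}=\{\varepsilon s,\varepsilon t\}$. In the second step we give the three new letters the angles
$$-\vartheta_\lambda,\;\;\theta,\;\;\vartheta_\lambda,\qquad\text{where }\vartheta_\lambda=(1-\lambda)\vartheta+\lambda\vartheta'.$$
We check rigidity on the three sides of $\Delta$.

On the side $s=t$ we have $\vartheta=\vartheta'$, and nothing changes.

Consider the side $t=0$. If the new letters are left, then Lemma \ref{rigid}(i) applies whatever their angles are. If they are right, then $\theta=0$ and the three rotations compose to the identity. We may then omit these letters and again apply Lemma \ref{rigid}(i).

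Consider the side $s=2\pi$. If the new letters are right, then Lemma \ref{rigid}(ii) applies. If they are left, then $\theta=\pm2\pi$ and the three rotations compose to the identity. We omit them and again apply Lemma \ref{rigid}(ii).

Thus the second homotopy is admissible. It ends at the standard angles, which proves the invariance under (3). The last claim of the theorem follows from Lemma \ref{moves}.
\end{proof}

\section{Computation of $\Phi(\kappa)$}

\subsection{Reduction to one variable}\label{reduction}
We denote the colors of the marks of the word \eqref{kappa} simply by $x,y,z\in S^2$. Put
$$r=s-t,\qquad P_\theta=R_p(\theta),\qquad Z_\theta=R_z(\theta).$$
Define $g:\Delta\times S^2\to S^3$ by
\begin{equation}\label{gmap}
g(s,t,z)=P_rZ_sP_t\,Z_{-r}P_{-s}Z_{-t}=(P_rZ_sP_t)(Z_tP_sZ_r)^{-1}.
\end{equation}
The two products in parentheses coincide if $r=0$ or $t=0$. If $s=2\pi$, then $P_s=Z_s=-1$ and both products equal $1$. They also coincide for $z=\pm p$, since then all factors commute and $s=r+t$. In particular $g(Q)=\{1\}$, and $g$ induces a map $S^4\to S^3$ as in Sect.\ \ref{foursphere}.

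\begin{lemma}\label{onevariable}
We have $\Phi(\kappa)=1$ if and only if the map $S^4\to S^3$ induced by $g$ is essential.
\end{lemma}

\begin{proof}
The standard angles of the six letters of $\kappa$ are $t,\,t,\,-s,\,s,\,-t,\,-s$. Therefore the coordinates of $F^\kappa$ are
$$F_x=p,\qquad F_z=p\cdot Z_t\,R_y(t)\,R_x(-s),\qquad F_y=p\cdot Z_tZ_{-s}=p\cdot Z_{-r}.$$
By Lemma \ref{elimination} we may substitute $x=p$ and $y=p\cdot Z_{-r}$. Then $R_y(t)=Z_rP_tZ_{-r}$ by \eqref{conj}. So $\Phi(\kappa)=\Arf(G)$, where
$$G(s,t,z)=p\cdot Z_sP_tZ_{-r}P_{-s}.$$
Consider the homotopy $G\cdot Z_{-\lambda t}$, $0\le\lambda\le1$. A rotation about $z$ carries a point to $z$ only if this point is $z$. This holds both on the sphere and in the plane, so the homotopy changes neither the fixed points nor the fixed vectors of the differential at $p$. It is therefore admissible.

Since $P_r$ fixes $p$, the homotopy ends at the map $H=p\cdot g$. This is the composition of $g$ with the Hopf map $S^3\to S^2$, $q\mapsto p\cdot q$. It remains to apply Lemma \ref{pontryagin} and the isomorphism $\pi_4(S^3)\cong\pi_4(S^2)$.
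\end{proof}

\subsection{The preimage of $-1$}
We find the homotopy class of $g$ from the framed preimage of one point. Let $\langle\cdot,\cdot\rangle$ be the Euclidean scalar product in $\HH$.

\begin{lemma}\label{circle}
The point $-1\in S^3$ is a regular value of $g$. Its preimage is the circle
$$\Gamma=\{(s,t,z)\;:\;s=4\pi/3,\;\;t=2\pi/3,\;\;\langle z,p\rangle=1/3\}.$$
\end{lemma}

\begin{proof}
By \eqref{conj},
\begin{equation}\label{equivariance}
g(s,t,z\cdot P_\varphi)=P_\varphi^{-1}\,g(s,t,z)\,P_\varphi\qquad(\varphi\in\RR).
\end{equation}
Also, $g=1$ over $\partial\Delta$ and for $z=\pm p$. So it suffices to study $g$ on the 3-dimensional slice where $(s,t)\in\Int\Delta$ and $z=i\cos\psi+j\sin\psi$ with $0<\psi<\pi$. We use on this slice the coordinates
$$c=\cos(s/2)\in(-1,1),\qquad\gamma=(r-t)/2\in(-\pi,\pi),\qquad u=\cos\psi\in(-1,1),$$
and put $d=\sin(s/2)>0$.

Set $X=P_rZ_sP_t$ and $X'=Z_tP_sZ_r$. Let $n$ be the unit vector in the direction of $p-z$. The reflection of $\HH$ in the hyperplane $n^\perp$ is the anti-automorphism $q\mapsto n\bar q\,n^{-1}$. It exchanges $p$ and $z$ and so carries $X$ to $X'$. Hence $X+X'$ is twice the orthogonal projection of $X$ to $n^\perp$. This hyperplane has the orthogonal basis $1,\,k,\,p+z$. By \eqref{gmap},
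$$g+1=(X+X')(X')^{-1}.$$
It follows that $g=-1$ exactly at the common zeros of the functions $\langle X,1\rangle$, $\langle X,k\rangle$, $\langle X,p+z\rangle$. At such a zero, the differential of $g$ on the slice has rank 3 if these three functions have independent differentials.

Since $P_\theta=e^{i\theta/2}$ and $jP_\theta=P_{-\theta}j$, we have
$$X=(c+id)(c+idu)+d\sin\psi\;e^{i\gamma}j.$$
Therefore
\begin{align*}
\langle X,1\rangle&=c^2(1+u)-u,\\
\langle X,k\rangle&=d\sin\psi\,\sin\gamma,\\
\langle X,p+z\rangle&=d(1+u)\bigl(c(1+u)+(1-u)\cos\gamma\bigr).
\end{align*}
The second function vanishes only for $\gamma=0$, and its differential there is a non-zero multiple of $d\gamma$. For $\gamma=0$ the other two equations are equivalent to
$$c^2(1+u)-u=0,\qquad c(1+u)+1-u=0.$$
They give $(u-1)^2=u(1+u)$. So the only solution is $u=1/3$, $c=-1/2$. The Jacobian of these two equations with respect to $(c,u)$ is
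$$\det\begin{pmatrix}2c(1+u)&c^2-1\\1+u&c-1\end{pmatrix}=(1+u)(c-1)^2=3\ne0.$$
Finally, $c=-1/2$ and $\gamma=0$ mean that $s=4\pi/3$ and $t=2\pi/3$.
\end{proof}

\begin{theor}\label{value}
$\Phi(\kappa)=1$.
\end{theor}

\begin{proof}
Identify $S^2-\{p\}$ with $\RR^2$ by stereographic projection. Then $\Gamma$ is a round circle in a fiber of $\Int\Delta\times\RR^2$. Let $\psi$ be the angle between $z$ and $p$. The vector fields $-\partial_\psi,\partial_s,\partial_t$ form, up to scaling, the standard normal framing of $\Gamma$. This framing is invariant under the rotations $z\mapsto z\cdot P_\varphi$, and a point goes once around $\Gamma$ as $\varphi$ runs from $0$ to $2\pi$.

By \eqref{equivariance}, the differential of $g$ carries this framing to the loop of bases of $T_{-1}S^3=\operatorname{Im}\HH$ obtained from a fixed basis by conjugation with $P_\varphi$, $0\le\varphi\le2\pi$. This is one full turn about the axis $p$, which generates $\pi_1(SO(3))$. Thus the framing of $\Gamma=g^{-1}(-1)$ induced by $g$ differs from the standard one by this generator. By Sect.\ \ref{arf}, the map $S^4\to S^3$ induced by $g$ is essential. Lemma \ref{onevariable} completes the proof.
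\end{proof}

\section{Tubes versus words}

\subsection{Tubes and graphs}\label{tubes}
We recall the description of tubes by ribbon presentations, see \cite{sa}, \cite{amy}. Let
$$w=[y_0]\,U_1\,[y_1]\cdots U_n\,[y_n]$$
be a marked word, where $n\ge1$ and the $U_l$ contain no marks. Take disjoint standard cooriented 3-balls in the 4-ball, one for each mark. The first and the last of them meet the boundary of the 4-ball in two fixed discs, and the others lie in the interior. Their frontiers form a trivial system of two discs and $n-1$ spheres $\Sigma_{y_0},\dots,\Sigma_{y_n}$. Join $\Sigma_{y_{l-1}}$ to $\Sigma_{y_l}$ by a 1-handle compatible with the orientations, whose core crosses the balls as prescribed by the word $U_l$. Surgery along these handles gives a properly embedded annulus, the tube of $w$. Up to isotopy it depends only on the homotopy classes of the cores, cf.\ \cite{bo}. String links are treated in the same way. The tube of a welded arc is the 2-sphere obtained by capping off both ends of the annulus.

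In \cite{amy} this construction is extended to graphs whose oriented edges are decorated by elements of the free group on the vertices. The word $w$ corresponds to the path with edges $y_{l-1}\to y_l$ decorated by $U_l$ and with two distinguished end vertices. The tube is preserved by the following moves of \cite{amy} and their inverses:

-- contraction of an edge decorated by $1$, unless both its ends are distinguished;

-- reversal of an edge, with inversion of its decoration;

-- pushing a word through a non-distinguished vertex absent from all decorations;

-- deletion of $a^{\pm1}$ from the beginning of the decoration of an edge leaving $a$;

-- using the relation $b=U^{-1}aU$ of an edge $a\to b$ decorated by $U$ to rewrite the decoration of another edge.

Graphs considered up to these moves are called \emph{welded graphs}.

\subsection{The main theorem}
Recall the long welded knot $K$ from Sect.\ \ref{example}.

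\begin{theor}\label{main}
The long welded knot $K$ is non-trivial, and it remains non-trivial as a welded arc. Its welded graph is trivial and its tube is isotopic to the standard annulus. In particular, the Tube map is injective neither on long welded knots nor on welded arcs.
\end{theor}

\begin{proof}
The word $\kappa$ is abelian and $\Phi(\kappa)=1$ by Theorem \ref{value}, while $\Phi$ vanishes on the empty word. So the first claim follows from Theorem \ref{invariance}.

Set $W=zyx^{-1}$, so that $\kappa=[x]\,W\,[z]\,W^{-1}[y]$. After a reversal, the graph of $\kappa$ consists of two edges $x\to z$ and $y\to z$, both decorated by $W$. By an inverse contraction, make these edges end at a new vertex $z'$, absent from the decorations and joined to $z$ by an edge decorated by $1$. Push $W$ through $z'$ and contract the edge $x\to z'$. We obtain an edge $y\to x$ decorated by $1$ and an edge $x\to z$ decorated by $W$. The relation $y=x$ of the first edge reduces $W$ to $z$. We reverse the second edge, delete the letter $z^{-1}$, and contract. This leaves the graph of the trivial knot.

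In terms of surfaces, the same argument reads as follows. The tube of $\kappa$ has two handles, running to $\Sigma_z$ from $\Sigma_x$ and from $\Sigma_y$, and both cores read $W$. Slide the end of the second handle from $\Sigma_z$ along the first handle to $\Sigma_x$. Its core now reads $WW^{-1}=1$, so this handle joins the discs $\Sigma_x,\Sigma_y$ into the standard annulus. In the complement of this annulus and of the split unknotted sphere $\Sigma_z$ we have $x=y$. The core of the first handle therefore reads $z$, and this letter is removed by turning its end around $\Sigma_z$. The surface is thus the connected sum of the standard annulus with an unknotted sphere.
\end{proof}

\subsection{String links}
Deleting all components of a welded string link but one gives a well defined long welded knot.

\begin{corol}\label{links}
Let $L$ be a welded string link with $n\ge1$ components, each of which is a trivial long welded knot (for instance, a pure welded braid). Then there are at least $2^n$ distinct welded string links with the same welded graph and the same tube as $L$.
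\end{corol}

\begin{proof}
Choose a set of components of $L$ and append a copy of $\kappa$, with new marks, to each of them. The graph moves in the proof of Theorem \ref{main} involve only the edges and vertices of this copy. So the welded graph and the tube are unchanged. Each chosen component becomes the knot $K$ and the other components remain trivial. Hence distinct sets give distinct string links.
\end{proof}

It is proved in \cite{amy} that welded string links with the same welded graph are related by welded moves and $\Upsilon$ moves. Together with Corollary \ref{links}, this gives the following.

\begin{corol}
For string links with any number $n\ge1$ of components, the $\Upsilon$ moves are not all consequences of the welded moves.
\end{corol}

\subsection{Remarks}
1. The closure of $K$ is a trivial welded knot. Indeed, after closing, the marks $[x]$ and $[y]$ become adjacent, so that $W$ reduces to $z$. Our results therefore do not decide whether a non-trivial closed welded knot can have an unknotted tube.

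2. We do not determine all the fibers of the Tube map. In particular, it remains open whether distinct welded graphs of string links can have isotopic tubes.

\end{document}
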